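# Persistent disorder and the optimal consensus time of a self-driven swarm with adaptive speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Zhang et al. suggested that the convergence time of the noise-free Vicsek model scales as $(r^2\ln N)^{-1.29}$, where $r$ is the horizon radius and $N$ the number of particles, and that an adaptive speed shortens it. We prove that this time can be infinite with positive probability at arbitrarily high density. For every speed $v\le r/10$, every periodic box of side $L\ge 6r^3/v^2$ and all large $N$, an open set of initial states stays disordered forever. At suitable small speeds, the same holds for every member of their adaptive family. We then find the best time attainable by adapting the speed. A memoryless rule reaches consensus within $(1+o(1))L/(\sqrt2\,r)$ steps with high probability. This order is optimal when $v=O(r)$, and the constant is optimal as $v/r\to0$ and the consensus threshold tends to one.

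## 1. Introduction

Flocks, schools and robot teams can agree on a direction although each member sees only its neighbors. The simplest model of this process is due to Vicsek et al. [1]. Li and Wang [2] let the speed depend on the local order. Zhang et al. [3] took consensus to be certain at high density and low noise, and studied numerically the time $T$ needed to reach it. They fitted the law $T\sim(r^2\ln N)^{-1.29}$ and found that an exponential speed rule lowers $T$ with nearly the same exponent.

Rigorous results are more limited. Repeated connectivity of the neighbor graphs gives consensus for a linearized heading rule [4], and for the true rule when the headings lie in an open half circle [5]. The large-population theorems [6,7] also restrict the initial headings or linearize the rule. The closest earlier result is that of Liu and Guo [8], who gave examples in which connectivity does not imply consensus. Twisted or rotating states are also known for fixed networks [9,10], topological neighborhoods [11], restricted vision [12] and harmonic confinement [13]. We know of no earlier proof that the unmodified model in a periodic box fails to converge with positive probability.

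In this paper we first prove this, for constant speed and for the rule of [3]. We then give a lower bound on $T$ for every isotropic local speed rule, and design a rule that attains it.

## 2. Infinite convergence time in the Vicsek model

Consider $N$ particles in an $L\times L$ periodic square, with vectors written as complex numbers. Particle $i$ has position $x_i$, velocity $z_i$ and heading $u_i=z_i/|z_i|$. Its neighborhood $\mathcal N_i$ consists of the particles within distance $r$, itself included. As in [3],

$$x_i(t+1)=x_i(t)+z_i(t),\qquad u_i(t+1)=\frac{S_i(t)}{|S_i(t)|},\qquad S_i=\sum_{j\in\mathcal N_i}z_j. \tag{1}$$

The heading is kept if $S_i=0$. The speed rule of [3] is

$$|z_i(t+1)|=v\,e^{\beta(\phi_i(t)-1)},\qquad \phi_i=\frac{|S_i|}{\sum_{j\in\mathcal N_i}|z_j|}. \tag{2}$$

The standard model is $\beta=0$, and the best value found in [3] is $\beta=2$. Initially all speeds equal $v$, and positions and headings are independent and uniform. Order is measured by

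$$\phi=\frac{|\sum_i z_i|}{\sum_i|z_i|},\qquad \psi=\frac1N\Big|\sum_i u_i\Big|,$$

which coincide at constant speed.

Fix a threshold $\psi_*\in(0,1)$, and let $T$ be the first time from which $\psi$ stays at least $\psi_*$. Ref. [3] uses the first passage of $\phi$ instead. Theorems 1, 2 and 4 hold with either definition. Theorem 3 needs ours, since a single fast particle among very slow ones already makes $\phi$ close to 1.

### 2.1. Trapping orbits

Coincident particles with equal velocities move as one *cluster*, whose size acts as a weight in (1) and (2). For a prescribed neighbor graph $G$, let $F_G$ be the update of the cluster velocities. It depends only on the ratios of the weights, commutes with rotations, and is smooth where no $S_i$ vanishes.

Call a cluster solution a *trapping orbit* if, for some integer $p$ and angle $\alpha$:

(a) the graphs $G(t)$ have period $p$, all distances stay bounded away from $r$, and no $S_i$ vanishes;

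(b) $z(t+p)=e^{i\alpha}z(t)$, and the sums $\sum_{t'<t}z(t')$ are bounded;

(c) the derivative at $z(0)$ of the return map $\mathcal H=e^{-i\alpha}F_{G(p-1)}\circ\cdots\circ F_{G(0)}$ has a simple eigenvalue 1, due to rotations, and all its other eigenvalues have modulus less than 1.

**Lemma.** *A trapping orbit is Lyapunov stable in the full $N$-particle system, and all sufficiently close solutions have the same neighbor graphs.*

*Proof.* Perturb all positions and velocities by at most $\eta$, and evolve the perturbed state $(\tilde x,\tilde z)$ with the prescribed graphs $G(t)$. After one step, the members of each cluster again share a velocity.

By (c), $z(0)$ is an exponentially attracting fixed point of $\mathcal H$ modulo rotations. The extra rotation gained in one period is at most a constant times the distance to this fixed point, so it is summable. Hence there are $\kappa<1$ and an angle $\gamma=O(\eta)$ with
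$$|\tilde z(t)-e^{i\gamma}z(t)|=O(\eta\kappa^t).$$
Summing over time and using (b) gives $|\tilde x(t)-x(t)|=O(\eta)$ uniformly in $t$. For small $\eta$, (a) now shows that the prescribed graphs are the true ones. ∎

By (c) and the implicit function theorem, a small change of weights gives a nearby fixed point modulo rotations, with a nearby angle $\alpha$. This fixed point is locally unique and satisfies (c). The constants in the lemma are locally uniform in the weights whenever the bounds in (a) and (b) are.

### 2.2. A honeycomb of counter-rotating particles

**Theorem 1.** *Let $\beta=0$, $0<v\le r/10$, $L\ge6r^3/v^2$ and $\varepsilon>0$. For every sufficiently large $N$ there is a nonempty open set of initial states on which $\phi(t)<\varepsilon$ for all $t\ge0$. On this set the union of any three consecutive neighbor graphs is connected. In particular, $\mathbb P(T=\infty)>0$ for all large $N$.*

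*Proof.* **Step 1: the orbit.** Put $\zeta=e^{i\pi/3}$ and $\omega=\zeta^2$. Let $\Lambda$ be the lattice of points
$$a=m_1(\omega-1)+m_2(\omega^2-1),\qquad m_1,m_2\in\mathbb Z,$$
and set $\chi(a)=m_1+2m_2 \bmod 3$. The honeycomb has sites $\Lambda\cup(\Lambda+1)$. A bond of type $k\in\{0,1,2\}$ joins $a\in\Lambda$ to $a+\omega^k$. Note that $\chi(\omega^k-1)=k$.

Place the sites $q$ at points $X_q$ so that each bond of type $k$ becomes a vector $e_k$, and let $y_k=\operatorname{Im}(\omega^{-k}e_k)$. We require

$$|e_k|^2<r^2<|e_k|^2+3v^2-2\sqrt3\,v|y_k|. \tag{3}$$

We also require that unbonded sites be more than $r+2v$ apart, and that the periods of the box come from vectors of $\Lambda$ with $\chi=0$.

Put equal clusters at all sites. For $a\in\Lambda$ define

$$\begin{aligned}
z_a(t)&=v\,\zeta^t\omega^{\chi(a)}, & x_a(t)&=X_a+\zeta^{-2}z_a(t),\\
z_{a+1}(t)&=\overline{z_a(t)}, & x_{a+1}(t)&=X_{a+1}+\zeta^{2}z_{a+1}(t).
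\end{aligned}\tag{4}$$

The position update holds because $\zeta-1=\zeta^2$. Each cluster runs around a small hexagon, and unbonded clusters never interact.

Consider a bond $(a,b)$ of type $k$, and put $j=t+2\chi(a)-2k$. Then

$$z_a=v\omega^k\zeta^{j},\qquad z_b=v\omega^k\zeta^{-j},\qquad x_b-x_a=e_k-2iv\,\omega^k\sin\frac{(j-2)\pi}{3}.$$

The last term is zero if $j\equiv2\pmod3$, and is $\pm i\sqrt3\,v\omega^k$ otherwise. By (3), $a$ and $b$ are neighbors exactly when $j\equiv2\pmod3$.

This selects exactly one bond at $a$. It also selects exactly one at $b$, because $j\equiv t+2\chi(b-1)-k\pmod 3$. So $G(t)$ is a perfect matching, and three consecutive matchings cover the honeycomb. For $j\equiv2\pmod 3$ we have $\zeta^j+\zeta^{-j}=\zeta^{j+1}=\zeta^{-j-1}$, which is the heading update. Thus (4) is a solution satisfying (a) and (b), with $p=3$ and $\alpha=\pi$.

Translation by $\omega-1$ multiplies the velocities on the two sublattices by $\omega$ and $\bar\omega$. Hence the velocities on each sublattice sum to zero, and $\phi\equiv0$.

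**Step 2: stability.** A matched pair adopts the bisector of its headings, so a step replaces the two heading perturbations by their mean. The product of three steps is a stochastic matrix with positive diagonal and positive entries along every bond. It is therefore primitive, and the Perron–Frobenius theorem gives (c).

**Step 3: fitting the box.** The vectors $3$ and $3\sqrt3\,i$ lie in $\Lambda$ and have $\chi=0$. Let $n_1,n_2$ be the least positive integers for which
$$\ell_1=\frac{L}{3n_1}<r,\qquad \ell_2=\frac{L}{3\sqrt3\,n_2}<r.$$
Both lengths are at least $r-3\sqrt3\,r^2/L\ge r-v^2/r$. Take $X_q=\ell_1\operatorname{Re}q+i\ell_2\operatorname{Im}q$. Then
$$r^2-2v^2<|e_k|^2<r^2,\qquad |y_k|\le\frac{\sqrt3\,v^2}{4r},$$
which gives (3). Unbonded sites are at least $0.99\sqrt3\,r>r+2v$ apart.

**Step 4: all large $N$.** Unequal weights could move $\alpha$ away from $\pi$. A symmetry prevents this. The reflection $Rq=1-\bar q$ acts on the periodic honeycomb and exchanges its sublattices. Since $\chi(-\bar a)=\chi(a)$, we have $z_{Rq}=\overline{z_q}$. A bond belongs to $G(t)$ exactly when its ends have equal velocities at time $t+1$, so $R$ preserves each $G(t)$.

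Add a cluster $*$ of weight zero, adjacent only to the sites $0$ and $1$. Its velocity is $z_*(t+1)=v\operatorname{sign}\cos(\pi t/3)$, so it can oscillate within $3v/2$ of the midpoint of their bond. It then stays within $r/2+5v/2<r$ of these two clusters. Its distance from every other cluster is at least $0.99\sqrt7\,r/2-5v/2>r$. It adds only zero eigenvalues, so (a)–(c) still hold.

Now change all weights slightly, keeping those at $q$ and $Rq$ equal. There is a unique nearby $z$ with $z_*=v$ and $\mathcal Hz=e^{i\gamma}z$ for some small $\gamma$. The map $J$ defined by $(Jz)_q=\overline{z_{Rq}}$ and $(Jz)_*=\overline{z_*}$ commutes with $\mathcal H$. Thus $Jz$ solves the same problem with $-\gamma$, and uniqueness forces $\gamma=0$. Hence $z(t+3)=-z(t)$ exactly. With the same initial positions, the new orbit has period 6 and is close to the old one, so (a)–(c) persist.

Finally, put one particle in $*$ if $N$ is odd, and discard $*$ otherwise. Distribute the remaining particles $R$-symmetrically, with $m$ or $m+1$ at each site. As $N\to\infty$, the weights divided by $m$ tend to the unperturbed ones, and $\sup_t\phi(t)\to0$ on the orbit. The lemma completes the proof. ∎

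Steps 1 and 2 also apply to some small boxes. Take $L=5$ and $v=0.05$, as in [3], and
$$e_0=53\kappa_0,\qquad e_{1,2}=(-28\pm45i)\kappa_0,\qquad \kappa_0=\sqrt2/162.$$
The lattice vectors $(m_1,m_2)=(2,-7)$ and $(-7,2)$ have $\chi=0$. Their images $405(1\pm i)\kappa_0$ span a square of side 5 containing 90 sites. Unbonded sites are at least $90\kappa_0>0.78$ apart. Also $|e_k|^2=2809/13122$ and $|y_k|<0.016$, so (3) holds for $0.463\le r\le0.467$. For these radii, $\mathbb P(T=\infty)>0$ whenever $N$ is a multiple of 90.

### 2.3. Mills with adaptive speed

The second construction is a ring in which some links open and close periodically. This makes the headings drift, much as changing conductances can make a random walk drift [14].

**Theorem 2.** *For every $\beta\ge0$ there are a constant $C$ and an open set $V\subset(0,\infty)$, with $0$ in its closure, having the following property. If $v/r\in V$, $L\ge Cr$ and $\varepsilon>0$, then for all large $N$ there is a nonempty open set of initial states on which rule (2) gives $\phi(t),\psi(t)<\varepsilon$ for all $t$.*

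*For $\beta>1$, $V$ contains all sufficiently small positive numbers. For $\beta=0$ and $\beta=2$, one may take $C=4$.*

*Proof.* Take $v=1$. For an integer $n\ge6$ write
$$\delta=\pi/n,\quad c=\cos\delta,\quad s=\sin\delta,\quad \sigma=e^{\beta(c-1)},\quad \xi=e^{2i\delta}.$$
Choose $n$ so that

$$\beta s^2<c,\qquad \sigma\ne c,\qquad 4s^2(1+2\sigma c+\sigma^2)>9s^2+(\sigma-c)^2. \tag{5}$$

All large $n$ qualify, with $\sigma>c$ if $\beta\le1$ and $\sigma<c$ if $\beta>1$. For $\beta=0$ and $\beta=2$, the choice $n=6$ qualifies with these same signs.

**Step 1: velocities.** For $j\in\mathbb Z_n$ take a cluster $H_j$ of weight 1 and a cluster $K_j$ of small weight $\mu$. Prescribe the link $H_jK_j$ at all times, and the link $H_jK_{j+1}$ only at multiples of a period $p\ge2$. At time 0, give $H_j$ and $K_j$ the heading $\xi^j$, with all speeds equal.

At time 1 the velocities of $K_j$ and $H_j$ are $\xi^ja$ and $\xi^jb$, where
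$$a=\sigma e^{-i\delta}+O(\mu),\qquad b=1+O(\mu),\qquad \arg b=\mu\sin2\delta+O(\mu^2).$$
At time 2 both have velocity $\tau e^{i\alpha}\xi^j$, where $\tau=1+O(\mu)$ is real and
$$\alpha=\arg(b+\mu a)=\mu s(2c-\sigma)+O(\mu^2)>0.$$
At times $3,\dots,p$ both have velocity $e^{i\alpha}\xi^j$. None of $a,b,\tau,\alpha$ depends on $p$ or on the common initial speed.

Take the initial speed to be $\tau$ if $p=2$, and 1 otherwise. Then $z(t+p)=e^{i\alpha}z(t)$. In the plane, the choice

$$x(0)=\frac{1}{e^{i\alpha}-1}\sum_{t=0}^{p-1}z(t) \tag{6}$$

gives $x(t+p)=e^{i\alpha}x(t)$. So (b) holds and all distances have period $p$. By symmetry, $\phi=\psi=0$.

**Step 2: stability.** The return map takes values in the states where $H_j$ and $K_j$ share a velocity, so it suffices to check (c) on those states. Let $\theta_j$ be the common heading angle and put $g_j=\theta_{j+1}-\theta_j$.

The map is smooth up to $\mu=0$, where it preserves every $\theta_j$ and resets all speeds to 1. At unit speeds and before the rotation by $-\alpha$, it reads
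$$\theta_j\mapsto\theta_j+\mu\Big[\sin g_j-e^{\beta(\cos(g_{j-1}/2)-1)}\sin\frac{g_{j-1}}2\Big]+O(\mu^2).$$
Its derivative at the orbit splits into $2\times2$ Fourier blocks in heading and speed. At wave number $k\in(2\pi/n)\mathbb Z_n$, three entries are $O(\mu)$. The heading–heading entry is
$$1+\mu\big[P(e^{ik}-1)-Q(1-e^{-ik})\big]+O(\mu^2),$$
where $P=\cos2\delta>0$ and $Q=\sigma(c-\beta s^2)/2>0$.

One eigenvalue is therefore $O(\mu)$, and the other has modulus $1-\mu(P+Q)(1-\cos k)+O(\mu^2)$. At $k=0$ the latter is the rotation eigenvalue. This proves (c) for small $\mu$, uniformly in $p$.

**Step 3: realizing the graphs.** Let $d=x_{K_1}-x_{H_0}$ and $w=\xi-1$. The increment of $d$ at time 1 is $yw$, where

$$y=\frac{\xi a-b}{w}=\frac12-i\,\frac{\sigma-c}{2s}+O(\mu). \tag{7}$$

*Case $\sigma<c$.* Take $p=2$. For $t=0,1$, as $\mu\to0$,
$$i\alpha x_{H_j}(t)\to2\xi^j,\qquad i\alpha x_{K_j}(t)\to(1+\sigma e^{-i\delta})\xi^j.$$
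The squared distances, multiplied by $\alpha^2$, have these limits:

| Pair | Limit |
|---|---|
| $H_jK_j$ | $s^2+(\sigma-c)^2$ |
| $H_jK_{j+1}$ | $9s^2+(\sigma-c)^2$ |
| $K_jK_{j+1}$ | $4s^2(1+2\sigma c+\sigma^2)$ |
| $H_jH_{j+1}$ | $16s^2$ |

Every other pair subtends a larger angle than the listed pairs of its type. By (5), the first two rows give the two smallest distances.

By (6), $d(0)/w=(\tau+y)/(e^{i\alpha}-1)$, and by (7) its real part is $(c-\sigma)/(2s\alpha)+O(1)$. Since $d(1)=d(0)+\tau w$, the difference $|d(1)|-|d(0)|$ tends to a positive constant. The radius $r=(|d(0)|+|d(1)|)/2$ therefore realizes the prescribed graphs. It is continuous in $\mu$ and tends to infinity as $\mu\to0$, so every large $r$ occurs.

*Case $\sigma>c$.* For $p\ge3$, (6) gives
$$\frac{d(0)}{w}=\frac{1+y+(p-3+\tau)e^{i\alpha}}{e^{i\alpha}-1},\qquad \operatorname{Re}\frac{d(0)}w=\frac p2-Y(\mu).$$
Here $Y(\mu)=(\sigma-c)/(2s\alpha)+O(1)$ is continuous and independent of $p$. For each large $p$ choose $\mu$ with $Y(\mu)=p/2$. Then $\mu$ and $\alpha$ are of order $1/p$.

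The points $d(2),\dots,d(p+1)$ are distinct and lie on a line of direction $e^{i\alpha}w$. By our choice of $\mu$, the vector $d(p)=e^{i\alpha}d(0)$ is perpendicular to this line. Hence $|d(t)|$ is minimal exactly at multiples of $p$.

To check the other pairs, put $h=x_{K_0}-x_{H_0}$. For $0\le t<p$,
$$x_{H_0}=\frac p{i\alpha}+O(p),\qquad h=\frac{\sigma e^{-i\delta}-1}{i\alpha}+O(1),\qquad d=\frac{2sp}{\alpha}e^{i\delta}+O(p).$$
In particular $|h|<|d(0)|$ for large $p$. The separations of the pairs $K_0K_1$, $H_0H_1$ and $K_0H_1$ are $d-h$, $d-\xi h$ and $d-h-\xi h$. The components of $-h$ and $-\xi h$ along $e^{i\delta}$ are
$$s(2\sigma c-1)/\alpha+O(1)\qquad\text{and}\qquad s/\alpha+O(1).$$
Both are positive and of order $p$, so all three distances exceed $|d(t)|$. Clusters whose indices differ cyclically by at least two are at distance at least $(2c-o(1))|d(0)|$. Thus every $r$ in an open interval just above $|d(0)|$ realizes the graphs, and $|d(0)|\to\infty$ with $p$.

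**Step 4: the box and the particle number.** In both cases the ring has diameter less than $3r/(2s)$ for small $\mu$. It does not interact with its periodic images if $C=1+3/(2s)$, which equals 4 for $n=6$.

Since $e^{i\alpha}\ne1$, formula (6) continues the trapping orbit to all nearby weights, with uniform bounds in (a) and (b). Every large $N$ admits such weights, and the lemma applies.

For $p=2$ we must also start at speed 1 rather than $\tau$. In the symmetric orbit, raise all initial speeds to 1 and shift each initial position by $(\tau-1)u_i(0)=O(\mu)$. This changes neither $G(0)$ nor the state at time 1. By continuity and the uniformity in the lemma, a neighborhood of this initial state is trapped for all nearby weights. ∎

The phenomenon does not depend on the order of the updates in (1). If particles move with their new velocities, $G(t)$ is read from the positions denoted $x(t+1)$ above. The case $p=2$ then works when $\sigma>c$. So that version of the standard model has stable mills for all small $v/r$ and all $L\ge4r$.

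## 3. Fastest convergence with variable speed

We keep (1) and ask how much any choice of speeds can achieve. Call a speed rule *admissible* if it selects a speed in $(0,v]$ as a measurable function of the neighbors' relative positions and velocities, and is unchanged when all these vectors are reversed. It may also depend on $t,N,L,r,v$. Rule (2) is admissible. Throughout this section $r\le L/2$.

For $\rho<L/\sqrt2$, let $A<1$ be the fraction of the box covered by a ball of radius $\rho$. Let $B$ be the largest modulus of a nonconstant normalized Fourier coefficient of the ball's indicator. Clearly $B\le A$, and passing to the complement shows $B<1-A$. Hence
$$\Gamma(\rho/L):=A+\frac{B^2}{1-A}\qquad\text{satisfies}\qquad \Gamma<1,\quad \Gamma\le\frac A{1-A}.$$

**Theorem 3.** *For every admissible rule, if $(t+1)(r+2v)\le\rho<L/\sqrt2$, then*
$$\psi_*^2\,\mathbb P(T\le t)\le\mathbb E\,\psi(t)^2\le\Big(1+\frac{L^2}{\pi Nr^2}\Big)\Gamma(\rho/L). \tag{8}$$

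The proof uses the Hoeffding decomposition [15], in the spirit of bounds on reconstructing a function from part of its input [16].

*Proof.* The first inequality is Markov's. Let $m=N^{-1}\sum_iu_i(t)$, and write $\|\cdot\|$ for the $L^2$ norm over initial states. Reversing all positions and headings shows that $\mathbb Em=0$.

Put $A_0=\pi r^2/L^2$. For a point $y$ of the box, define
$$m_y=\frac1{NA_0}\sum_{i:\,|x_i(0)-y|\le r}u_i(t).$$
The average of $m_y$ over $y$ is $m$. The second moment of a binomial variable gives $\|m_y\|^2\le1+1/(NA_0)$.

The states of the particles in a region are determined by the states, one step earlier, of those within $r+v$ of it. Each particle moves at most $tv$ by time $t$. So $m_y$ depends only on the particles that start in the ball $\Omega_y$ of radius $\rho$ about $y$.

For a function $g$ of one particle's initial state, let $\Pi_yg$ equal $g$ on $\Omega_y$, and equal the conditional mean of $g$ outside $\Omega_y$. Then $P_y=\Pi_y^{\otimes N}$ is an orthogonal projection that fixes $m_y$. If $\mathbb Eg=0$, Parseval's identity gives
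$$\operatorname{avg}_y\|\Pi_yg\|^2=A\|g\|^2+\frac{\operatorname{avg}_y|\mathbb E[g\mathbf 1_{\Omega_y^c}]|^2}{1-A}\le\Gamma\|g\|^2.$$

The projection $P_y$ preserves the orthogonal subspaces of the Hoeffding decomposition. Every nonconstant component has mean zero in some particle's variable, and we apply the last bound in that variable. Since $\mathbb Em=0$, summing gives $\operatorname{avg}_y\|P_ym\|^2\le\Gamma\|m\|^2$. Therefore
$$\|m\|^2=\operatorname{avg}_y\langle m_y,P_ym\rangle\le\Big(1+\frac1{NA_0}\Big)^{1/2}\Gamma^{1/2}\|m\|,$$
which is (8). ∎

Since $A\le\pi\rho^2/L^2$, consensus takes at least of order $L/(r+2v)$ steps however large $N$ is. The decay in $\ln N$ fitted in [3] thus cannot continue indefinitely, even for typical runs.

To attain this bound, one heading must spread by almost $r$ per step without dilution. We combine the suggestion in [3] that speed can carry information with the classical method of electing a leader by flooding a maximum [17]. Let $M_i=\max_{j\in\mathcal N_i}|z_j|$. For an integer $D$ and a steepness $\lambda>0$, set

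$$|z_i(t+1)|=\begin{cases}v\,e^{\lambda(\phi_i(t)-1-D)}&\text{if }|z_i(t)|=v\text{ and }\phi_i(t)<1/2,\\[2pt] \min\{v,\;e^{\lambda}M_i(t)\}&\text{otherwise.}\end{cases}\tag{9}$$

A particle at full speed brakes when it sees disorder. Afterwards it accelerates by following its fastest neighbor. The rule is admissible and uses no clock, labels or memory.

**Theorem 4.** *Fix $\eta\in(0,1)$ and $\varepsilon\in(0,\pi/4)$, and put $D=\lceil(1+\eta)L/(\sqrt2\,r)\rceil$. Let $N\to\infty$, with $L,r,v$ allowed to vary subject to $Nr^2/(L^2\ln N)\to\infty$. Then $\lambda$ can be chosen so that, with probability tending to one, all headings lie within $\varepsilon$ of a fixed direction for all $t\ge D+1$, and all speeds equal $v$ for all $t\ge D+2$. In particular, $T\le D+1$ if $\cos\varepsilon\ge\psi_*$.*

*Proof.* We use three facts about the initial state, none of which involves $\lambda$.

(i) With probability tending to one, $\phi_i(0)<1/2$ for every $i$. Indeed, all neighborhoods have at least $NA_0/2$ members with probability tending to one, by Chernoff's bound. For a neighborhood of size $k$, Hoeffding's inequality gives $\mathbb P(\phi_i(0)\ge1/2)\le4e^{-k/16}$. A union bound finishes the argument.

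(ii) With probability tending to one, every point of the box is within $\eta r/8$ of a particle at time 1. The positions $x_i(1)$ are still independent and uniform, so this follows from a union bound over a grid of mesh comparable to $\eta r$.

(iii) Almost surely on (i), the particles maximizing $\phi_i(0)$ have the same neighborhood. Indeed, on (i) every neighborhood has at least two members. If $k\in\mathcal N_i\setminus\mathcal N_j$, then $\phi_i^2-\phi_j^2$ is a trigonometric polynomial that depends nontrivially on the heading of $k$, so it vanishes only on a null set.

By (iii), the maximizers share a heading $u^*$ at time 1. Let $g>0$ be the gap between the maximum $\phi_{\max}$ and the next value, with $g=\infty$ if there is none. Choose $\lambda$ so large that $Dve^{-\lambda/2}\le\eta r/8$ and that, on (i) and outside an event of probability $1/N$,

$$\sqrt2\,Ne^{-\lambda g}\le\sin(\varepsilon/D). \tag{10}$$

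By (i), every particle brakes in the first step. For $1\le t\le D+1$ the largest speed is
$$s_t=v\,e^{\lambda(\phi_{\max}+t-D-2)}\le ve^{-\lambda/2},$$
so the second branch of (9) applies at these times. Call a particle *leading* at time $t$ if its speed is $s_t$. By induction, all other speeds are at most $e^{-\lambda g}s_t$. For $t\le D$, a particle leads at time $t+1$ exactly when it has a leading neighbor at time $t$.

The periodic box has diameter $L/\sqrt2$. At time 1, cut a shortest path from a leading particle to any other particle into $D$ equal pieces, each of length at most $(1-\eta/2)r$. By (ii), we obtain a chain of particles with steps of length at most $(1-\eta/4)r$. No particle moves more than $\eta r/8$ between times 1 and $D+1$, so consecutive members of the chain remain neighbors. Hence every particle leads at time $D+1$.

Suppose that at a time $t\le D$ all leading headings lie within $(t-1)\varepsilon/D$ of $u^*$. If $i$ has leading neighbors, their velocities add up to a vector in the same cone, of length at least $s_t/\sqrt2$. The other neighbors contribute a vector of length at most $Ne^{-\lambda g}s_t$. By (10), this turns the sum by at most $\varepsilon/D$. By induction, all headings at time $D+1$ lie within $\varepsilon$ of $u^*$.

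This cone is invariant under (1) for any graphs and speeds, and inside it $\phi_i\ge\cos\varepsilon>1/2$. So no particle brakes again. Finally, $e^\lambda s_{D+1}\ge v$, so all speeds equal $v$ from time $D+2$ on. ∎

For the box $L=5$ of [3], Theorem 4 gives $T\le5$ at $r=1$ and $T\le9$ at $r=0.5$, with probability tending to one as $N\to\infty$.

Under the density condition of Theorem 4, with $L/r\to\infty$ and $v=O(r)$, Theorems 3 and 4 show that the optimal convergence time is of order $L/r$. The constant is also sharp in the following sense. Take $\rho=(1-\eta)L/\sqrt2$ and any threshold with $\psi_*^2>\Gamma(\rho/L)$, which is possible because $\Gamma<1$. By (8), no admissible rule achieves
$$T+1\le\frac{(1-\eta)L}{\sqrt2\,(r+2v)}$$
with probability tending to one. Rule (9) achieves $T\le(1+\eta)L/(\sqrt2\,r)+2$ for every threshold.

## 4. Conclusions

High density, periodic boundaries and repeated connectivity do not make consensus almost sure in the noise-free Vicsek model. Both the standard model and the adaptive rule of [3] have stable disordered orbits, and an open set of initial states around each has infinite convergence time. A different speed rule, with the same heading update, reaches consensus in a time of order $L/r$, and no admissible rule improves this order when $v=O(r)$.

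These results have limits. The trapping sets may have very small probability, and our explicit example has $r\approx0.465$, just below the range $0.5\le r\le1$ simulated in [3]. The fit reported there may therefore describe typical runs in that range. Rule (9) needs to know $L/r$ and uses extremely small transient speeds, so it identifies the theoretical optimum and is not a practical controller. The typical convergence time at constant speed, and the optimum when speeds are bounded below, remain open.
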